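\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Qm}{\mathcal Q^{\mathrm{mon}}}
\newcommand{\sW}{\mathsf W}
\newcommand{\sV}{\mathsf V}
\newcommand{\Wred}{W^{\mathrm{red}}}
\newcommand{\Rred}{R^{\mathrm{red}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
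\newcommand{\xlo}{\underline x}
\newcommand{\xhi}{\bar x}
\newcommand{\veta}{\boldsymbol\eta}

\title{\textbf{Exactly Optimal Public Good Mechanisms\\ under Locally Private Signals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner must decide on a public project and charge for it, but sees each report only after privacy noise has been added. Moosavi Ramezanzadeh and Awan (2026) solved a reduced-form relaxation of this problem. They left open whether payments based on the noisy signals can support their solution. We solve the original problem for their three channels. Under Laplace or logistic noise, and under Gaussian noise with at least two agents, an exactly incentive compatible optimal mechanism exists at every feasible revenue target and attains the reduced-form value. No regularity of the prior, no-tie condition, strict feasibility, or range condition is needed. For regular priors and at least two agents, the result extends to all log-concave infinitely divisible noise, with closed-form payments. For a larger class of additive channels, which contains all those with monotone likelihood ratios, the original and reduced-form values coincide at every strictly feasible target. Counterexamples mark the limits. There is a log-concave noise for which the optimum can fail to exist at every population size, and a nonadditive perturbation of the Gaussian channel under which only constant interim allocations are incentive compatible.
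\end{abstract}

\section{Introduction}

In classical mechanism design, payments come for free once the allocation is known. If an agent's chance of obtaining the good increases with the report, the envelope formula of \citet{myerson} gives a payment that makes truth-telling optimal. Local differential privacy breaks this step. The formula prescribes a payment as a function of the report, and the report is what the planner is not allowed to see. The planner needs a function of the randomized signal whose expectation equals the prescribed payment at every possible report.

\citet{mra}, henceforth MRA, formulate this problem for a binary public project and a continuum of valuations. Their main theorem solves the \emph{reduced-form} problem, in which the existence of payments is taken for granted. It shows that the project should be built when a sum of posterior scores is positive. The theorem assumes a regular prior, monotone likelihood ratios, a strictly feasible revenue target, and the absence of ties. Whether the rule belongs to an actual mechanism depends on a Fredholm equation of the first kind, which MRA solve for polynomial interim payments and leave open in general. Their welfare and revenue formulas were therefore known only to be upper bounds for the planner's problem.

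We show that these bounds are exact for additive noise. Undoing noise with characteristic function $\phi$ normally means dividing by $\phi$, which is an ill-posed operation. Here, however, the payment to be recovered comes from an allocation that has passed through the same noise. Most of the division cancels, and only the logarithmic derivative $\phi'/\phi$ remains. This function is bounded for Laplace and logistic noise and linear for Gaussian noise.

\paragraph{Our Contributions.} There are four.

\begin{itemize}[leftmargin=1.5em,itemsep=4pt]
\item \textbf{The planner's problem has an exact solution.} For Laplace, logistic, and (with at least two agents) Gaussian noise, the reduced-form optimum is achieved by an actual mechanism. This holds for every continuous positive prior density and every feasible revenue target. Irregular priors are handled by an ironed score. For regular priors, one constant probability resolves all ties.

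\item \textbf{We identify which allocations can be paid for.} Under Laplace and logistic noise, every allocation with increasing interim probabilities is implementable. Under Gaussian noise, implementability is equivalent to an explicit smoothness condition. This settles MRA's range question for their three channels.

\item \textbf{Additive noise creates no implementation gap.} Under mild conditions on the noise density, exactly incentive compatible mechanisms come arbitrarily close to the reduced-form value. MRA's revenue regimes, hierarchical relaxation, and Blackwell comparisons thus describe actual mechanisms.

\item \textbf{The natural stronger statements are false.} MRA's assumptions do not guarantee that an optimal mechanism exists, even for additive noise. Without additivity they do not guarantee that the two values are close.
\end{itemize}

\paragraph{Related literature.}
The closest work is MRA, from whom we take the model, the posterior score, and the Fredholm formulation. \citet{pe} study the earlier model with two types and randomly flipped reports. There, implementation involves finitely many inequalities and no integral equation.

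Convolution equations for transfers go back to the literature on adverse selection with a noisily observed action \citep{mr,cgr}. In that setting the agent chooses the payoff-relevant action directly, and only the transfer must be read off the noisy signal. In ours the allocation is read off the same signal, which produces the cancellation described above. \citet{bks} obtain truthful payments from one evaluation of an allocation rule at perturbed bids, but their designer chooses the perturbation and sees the original bids. \citet{calmon} use deconvolution to construct unbiased estimators of smooth functions under Laplace noise.

Our closed-form payments rest on a known identity. For Gaussian noise it is that of \citet{stein}. For infinitely divisible noise it is due to \citet{hpas}, and the form with the kernel $\kappa$ below appears in \citet[Section~3]{ah}. Our contribution is its use for implementation. The treatment of irregular priors follows the idea of ironing in \citet{myerson}, expressed through a Lagrange multiplier.

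\paragraph{Outline.}
Section~\ref{sec:background} describes the environment and the channels. Section~\ref{sec:setup} states the planner's problem and its relaxation. Section~\ref{sec:main} presents the results, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Agents, Reports, and Signals}

There are $n\ge1$ agents. Their valuations $X_1,\dots,X_n$ are independent draws from a distribution $F$ on $\X=[\xlo,\xhi]$, where $\xlo<\xhi$. Throughout, a \emph{prior} is such a distribution with a continuous, strictly positive density $f$. An agent with valuation $x$ receives $xq-t$ if the project is built with probability $q$ and the agent pays $t$.

Agent $i$ submits a report $r_i\in\X$, and the planner observes only
\[
Y_i=r_i+\eta_i .
\]
The components of $\veta=(\eta_1,\dots,\eta_n)$ are independent copies of a variable $\eta$ with density $h$, and are independent of the valuations. We write $\phi(\omega)=\E e^{\ii\omega\eta}$. A truthful signal has density $m=h*f$, with $f$ extended by zero outside $\X$. Unless reports are displayed, expectations refer to truthful reporting.

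A mechanism consists of a measurable allocation $q:\R^n\to[0,1]$ and measurable transfers $t_i:\R^n\to\R$. Transfers must be integrable under truthful reporting, under every unilateral deviation, and under every fixed report profile.

\subsection{Channel Families}

If $\eta$ is infinitely divisible with mean zero and finite variance, the L\'evy--Khintchine formula reads
\begin{equation}\label{eq:lk}
\log\phi(\omega)=-\frac{\sigma^2\omega^2}{2}+\int\bigl(e^{\ii\omega z}-1-\ii\omega z\bigr)\,\nu(dz),
\qquad \sigma^2+\int z^2\,\nu(dz)=\E\eta^2
\end{equation}
\citep{sato}. In particular, $\phi$ has no zeros. We call $\sigma^2$ the Gaussian part of the noise, and define
\begin{equation}\label{eq:kappa}
\kappa(s)=\int_{z>s}z\,\nu(dz)\quad(s>0),\qquad
\kappa(s)=\int_{z<s}|z|\,\nu(dz)\quad(s<0).
\end{equation}
Then $\kappa\ge0$ and $\int\kappa=\int z^2\,\nu(dz)$. All three channels studied by MRA are of this type; see Table~\ref{tab:channels}.

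\begin{table}[htbp]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lcccc@{}}
\toprule
\textbf{Channel} & $\phi(\omega)$ & \textbf{Gaussian part} & \textbf{Density of} $\nu$ & $\kappa(s)$\\
\midrule
Gaussian & $e^{-\sigma^2\omega^2/2}$ & $\sigma^2$ & $0$ & $0$\\
Laplace & $(1+b^2\omega^2)^{-1}$ & $0$ & $e^{-|z|/b}/|z|$ & $b\,e^{-|s|/b}$\\
Logistic & $\pi\beta\omega/\sinh(\pi\beta\omega)$ & $0$ & $\bigl[|z|(e^{|z|/\beta}-1)\bigr]^{-1}$ & $-\beta\log(1-e^{-|s|/\beta})$\\
\bottomrule
\end{tabular}
\caption{The three channels. The logistic row follows from the Laplace row and Euler's product $\sinh(\pi z)/(\pi z)=\prod_{k\ge1}(1+z^2/k^2)$.}
\label{tab:channels}
\end{table}

\section{Setup}\label{sec:setup}

\subsection{The Planner's Problem}

Let $Q_i(r)$ and $T_i(r)$ be the expected allocation and payment of agent $i$ after report $r$, when the others are truthful. Let $U_i(x)=xQ_i(x)-T_i(x)$. Given a revenue target $R$, the planner solves
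\begin{equation}\tag{P}\label{eq:P}
\begin{aligned}
W(R)=\sup_{q,t}\ &\E\Bigl[q(Y)\sum_iX_i\Bigr]\\
\text{subject to }\ &U_i(x)\ge xQ_i(r)-T_i(r)\ \text{ and }\ U_i(x)\ge0\quad\text{for all }i\text{ and }x,r\in\X,\\
&\E\sum_it_i(Y)\ge R .
\end{aligned}
\end{equation}
The first two constraints are Bayesian incentive compatibility (BIC) and interim individual rationality (IR). We write $R^*$ for the supremum of expected revenue over mechanisms that satisfy BIC and IR.

\subsection{Structural Assumptions}

The following assumption is maintained throughout, except in the nonadditive example of Theorem~\ref{thm:limits}(iii).

\begin{assumption}[Noise]\label{ass:noise}
The density $h$ is strictly positive and absolutely continuous, with $h'\in L^1(\R)$. Moreover, $\E|\eta|<\infty$ and $\E\eta=0$.
\end{assumption}

The zero mean is a normalization, since the planner can shift the signals. The assumption implies that $h$ is bounded. The next assumption is used only where it is named.

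\begin{assumption}[Regular case]\label{ass:regular}
The virtual value $J(x)=x-(1-F(x))/f(x)$ is weakly increasing, and $h$ is log-concave.
\end{assumption}

An additive channel has monotone likelihood ratios exactly when $h$ is log-concave \citep[Section~8.2]{lr}. A positive log-concave density is locally Lipschitz and unimodal, and has moments of all orders. Hence Assumption~\ref{ass:noise} covers every additive channel that MRA allow.

\subsection{Interim Reduction and Posterior Objects}

Define
\[
\sW(q)=\E\Bigl[q(Y)\sum_iX_i\Bigr],\qquad
\sV(q)=\E\Bigl[q(Y)\sum_iJ(X_i)\Bigr],\qquad
\tau_i^q(x)=xQ_i(x)-\int_{\xlo}^xQ_i(z)\,dz .
\]
Let $\Qm$ be the set of allocations for which every $Q_i$ is weakly increasing on $\X$. We use the following standard facts (\citealp{myerson}; MRA, Appendix~B), which do not require regularity. A mechanism is BIC if and only if $q\in\Qm$ and $T_i=\tau_i^q-U_i(\xlo)$ for all $i$. It is then IR if and only if every $U_i(\xlo)\ge0$, and its revenue is $\sV(q)-\sum_iU_i(\xlo)$.

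Call $q\in\Qm$ \emph{implementable} if some transfers satisfy $T_i=\tau_i^q$ for all $i$. Problem \eqref{eq:P} amounts to maximizing $\sW(q)$ over implementable $q$ with $\sV(q)\ge R$. The reduced-form problem drops implementability:
\begin{equation}\tag{RF}\label{eq:RF}
\Wred(R)=\max\{\sW(q):q\in\Qm,\ \sV(q)\ge R\},\qquad R\le\Rred:=\max_{q\in\Qm}\sV(q).
\end{equation}
The maxima exist because $\Qm$ is convex and weak-$*$ compact in $L^\infty$, and $\sW,\sV$ are weak-$*$ continuous (MRA, Appendix~C). Clearly $W(R)\le\Wred(R)$ and $R^*\le\Rred$.

For $\alpha\in[0,1]$ put $\psi_\alpha(x)=(1-\alpha)x+\alpha J(x)$. For a finite measure $\gamma\ge0$ on $\X$, define the \emph{ironed score}
\begin{equation}\label{eq:score}
S_{\alpha,\gamma}(y)=\E[\psi_\alpha(X_i)\mid Y_i=y]-\frac1{m(y)}\int_\X h'(y-x)\,\gamma(dx),
\end{equation}
and let $G_\alpha(y)=\sum_iS_{\alpha,0}(y_i)$. For $\alpha<1$, this is a positive multiple of MRA's aggregate score at the multiplier $\lambda=\alpha/(1-\alpha)$.

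\section{Main Results}\label{sec:main}

\subsection{The Optimal Mechanism under a Known Prior}

\begin{theorem}[Exact optimal mechanism]\label{thm:main}
Suppose one of the following holds.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item The noise is Laplace or logistic, and the prior is arbitrary.
\item The noise is Gaussian, $n\ge2$, and the prior is arbitrary.
\item Assumption~\ref{ass:regular} holds, the noise is infinitely divisible, and either $n\ge2$ or the noise has no Gaussian part.
\end{enumerate}
Then $R^*=\Rred$, and for every $R\le R^*$ problem \eqref{eq:P} has a solution with welfare $\Wred(R)$. Its allocation is the score rule of Theorem~\ref{thm:allocation}.

In case (c) with no Gaussian part, the transfers can be chosen so that truth-telling is a dominant strategy, with payoffs evaluated in expectation over the noise.
\end{theorem}

\noindent\textit{Proof.} Appendix~\ref{app:main}.

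\medskip
The proof has two ingredients. The first describes the reduced-form optimum without the side conditions of MRA's Theorem~4.1. The second, in Section~\ref{sec:transfers}, constructs the transfers.

\begin{theorem}[Optimal score allocation]\label{thm:allocation}
Let $R\le\Rred$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item For any prior, \eqref{eq:RF} has a solution $q^*$ that is symmetric in the agents, with common interim allocation $Q$. There are $\alpha\in[0,1]$ and a finite measure $\gamma\ge0$ on $\X$ such that, almost everywhere,
\[
q^*(y)=1\ \text{ if }\sum_iS_{\alpha,\gamma}(y_i)>0,\qquad
q^*(y)=0\ \text{ if }\sum_iS_{\alpha,\gamma}(y_i)<0 .
\]
Moreover, $\alpha(\sV(q^*)-R)=0$ and $\gamma$ is concentrated on $\{Q'=0\}$.
\item Under Assumption~\ref{ass:regular}, there are constants $\alpha,\xi\in[0,1]$ such that
\begin{equation}\label{eq:rule}
q_{\alpha,\xi}=\ind\{G_\alpha>0\}+\xi\,\ind\{G_\alpha=0\}
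\end{equation}
solves \eqref{eq:RF}. If $\Prob(G_\alpha(Y)=0)=0$, the solution is unique almost everywhere.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Appendix~\ref{app:allocation}.

\medskip
The weight $\alpha$ prices revenue. The measure $\gamma$ prices the monotonicity constraint, and it is not needed in the regular case.

\begin{remark}[Ties]
MRA exclude ties because a constant randomization might move revenue in the wrong direction. This cannot happen. Virtual values lie below values, so $G_1\le G_\alpha$, and posterior virtual surplus has a single sign on the tie set. The proof of part (ii) applies to any channel with monotone likelihood ratios, additive or not.
\end{remark}

\subsection{Implementation through Signal-Measurable Transfers}\label{sec:transfers}

For a function $u$ on $\R$, write
\[
\K u(x)=\E\,u(x+\eta),\qquad \K_1u(x)=\E[\eta\,u(x+\eta)] .
\]
Let $\bar q_i(y)=\E\,q(y,Y_{-i})$ and $\bar t_i(y)=\E\,t_i(y,Y_{-i})$, where $y$ occupies coordinate $i$. Then $Q_i=\K\bar q_i$ and $T_i=\K\bar t_i$. MRA's Fredholm equation is $\K\bar t_i=\tau_i^q$ on $\X$.

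A natural first attempt is to apply the envelope formula to the signal itself. For bounded $u$, define
\[
\M u(y)=y\,u(y)-\int_{\xlo}^yu(z)\,dz+\E\int_{\xlo}^{\xlo+\eta}u(z)\,dz .
\]
We have $\E[(x+\eta)u(x+\eta)]=x\K u(x)+\K_1u(x)$, and Fubini's theorem gives $\E\int_{\xlo+\eta}^{x+\eta}u=\int_{\xlo}^x\K u$. Therefore
\begin{equation}\label{eq:identity}
\K\M u(x)=x\,\K u(x)-\int_{\xlo}^x\K u(z)\,dz+\K_1u(x).
\end{equation}
The first attempt thus overcharges by exactly $\K_1u$.

\begin{definition}[Rebate]
A \emph{rebate} for $u$ is a function $g$ such that $\K g=\K_1u$ on $\X$. It is required to be integrable against $m$ and against $h(\cdot-x)$ for each $x\in\X$.
\end{definition}

By \eqref{eq:identity}, an allocation $q\in\Qm$ is implementable if and only if each $\bar q_i$ has a rebate $g_i$. In that case it is implemented by
\begin{equation}\label{eq:transfer}
t_i(y)=\M\bar q_i(y_i)-g_i(y_i).
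\end{equation}

\begin{theorem}[Existence of rebates]\label{thm:range}
Let $u:\R\to[0,1]$ be measurable.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item Suppose $\E\eta^2<\infty$, $\phi$ has no real zeros, and $\phi'/\phi$ and its derivative are bounded. Then $u$ has a rebate. In particular, under Laplace or logistic noise every $q\in\Qm$ is implementable.
\item Under Gaussian noise, $u$ has a rebate if and only if it has a locally absolutely continuous version with $\K|u'|<\infty$ on $\X$. The rebate is $\sigma^2u'$.
\item Suppose the noise satisfies \eqref{eq:lk} and $u$ is weakly increasing. If $\sigma>0$, suppose also that $u$ is locally absolutely continuous. Then $u$ has the nonnegative rebate
\begin{equation}\label{eq:rebate}
g(y)=\sigma^2u'(y)+\int\kappa(c-y)\,du(c).
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Appendix~\ref{app:range}.

\begin{example}[A price with a near-miss rebate]
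Take Laplace noise in the regular case. Suppose that, given the other signals, the project is built when $y_i$ exceeds a finite cutoff $c$. Applying \eqref{eq:transfer} and \eqref{eq:rebate} to $u=\ind\{\,\cdot>c\}$ gives
\[
t_i=c\,\ind\{y_i>c\}-b\,e^{-|y_i-c|/b}+\E(\xlo+\eta-c)_+ .
\]
The agent pays the pivotal price and a fee that does not depend on the agent's own signal. The agent also receives a rebate that is largest when the signal lands near the cutoff. A type $x$ who reports $r$ obtains $\E[(x+\eta-c)\ind\{r+\eta>c\}]$ minus the fee, and this is largest at $r=x$.
\end{example}

Under Gaussian noise, the rebate for a sharp cutoff would be a point mass, which is not a payment. When $n\ge2$, the other agents' signals make the cutoff random, and $\bar q_i$ becomes smooth enough. This explains the population condition in Theorem~\ref{thm:main}.

\subsection{The Value under General Additive Noise}

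For other noise distributions a particular allocation may have no rebate. Nevertheless, a dense set of allocations always does.

\begin{theorem}[No implementation gap]\label{thm:nogap}
Under Assumption~\ref{ass:noise} alone, for every prior and every $n\ge1$,
\[
R^*=\Rred\qquad\text{and}\qquad W(R)=\Wred(R)\quad\text{for all }R<\Rred .
\]
\end{theorem}

\noindent\textit{Proof.} Appendix~\ref{app:nogap}.

\medskip
MRA's supplement keeps the allocation fixed and allows errors in the constraints. Here BIC, IR, and the revenue target hold exactly. Only welfare is approximated, and to any desired accuracy. The characteristic function is allowed to vanish.

\subsection{Limits of Exact Implementation}

One might hope that MRA's assumptions always make the score rule implementable, or at least always make the two values equal. Both statements are false.

\begin{theorem}[Counterexamples]\label{thm:limits}\leavevmode
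\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item With Gaussian noise, $n=1$, and the uniform prior on $[-1,1]$, problem \eqref{eq:P} has no solution for any $R$.
\item There is a symmetric log-concave density $h>0$ with $h'/h$ bounded that has the following property. For every $n\ge1$ there is a uniform prior for which $R=0$ is strictly feasible and the optimal score rule has no ties, yet \eqref{eq:P} has no solution at $R=0$.
\item Let $\chi$ be a smooth bijection of $\X$ with $\chi'>0$ that equals the identity on some subinterval but not everywhere. Let $Y_i=\chi(r_i)+\eta_i$ with Gaussian $\eta_i$. Then every BIC mechanism has constant interim allocations. For the uniform prior on $[0,1]$, $R^*=0$ for all $n$, while $\Rred$ is of order $\sqrt n$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Appendix~\ref{app:limits}.

\medskip
The channel in (ii) is purely locally differentially private, because $h'/h$ is bounded. So infinite divisibility cannot simply be removed from Theorem~\ref{thm:main}(c). The channel in (iii) can be taken arbitrarily close to the Gaussian channel. It has the same privacy guarantee, strictly monotone likelihood ratios, and completeness. So additivity cannot simply be removed from Theorem~\ref{thm:nogap}.

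\subsection{Revenue, Hierarchical Priors, and Channel Comparisons}

Write $\widehat J(y)=\E[J(X_i)\mid Y_i=y]$ and $\sigma_J^2=\operatorname{Var}\widehat J(Y_i)$.

\begin{corollary}[Actual revenue]
Under Assumption~\ref{ass:regular},
\[
R^*=\E\Bigl(\sum_i\widehat J(Y_i)\Bigr)_+ .
\]
Hence, under the hypotheses of MRA's Theorem~4.8, its three regimes hold for $R^*$:
\[
R^*=n\xlo+O(ne^{-cn})\ \ (\xlo>0),\qquad
R^*\sim\sigma_J\sqrt{n/2\pi}\ \ (\xlo=0),\qquad
R^*=e^{-nI(0)+o(n)}\ \ (\xlo<0).
\]
Here $c>0$ and $I$ is the Cram\'er rate function of $\widehat J(Y_i)$. The last case requires $\Prob(\widehat J(Y_i)>0)>0$.
\end{corollary}

\begin{proof}
The rule $\ind\{G_1>0\}$ lies in $\Qm$ and maximizes $\sV$ pointwise. Apply Theorem~\ref{thm:nogap}.
\end{proof}

In the same way, MRA's Blackwell comparison (their Proposition~4.16) passes from $\Wred$ to $W$ for any two channels satisfying Assumption~\ref{ass:noise}, at strictly feasible targets. By Theorem~\ref{thm:main}(a), Laplace noise yields weakly higher actual welfare than logistic noise of the same scale at every target that is feasible under logistic noise.

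In MRA's hierarchical model, a random parameter $\theta$ is seen by the agents but not by the planner. Given $\theta$, valuations are independent draws from a prior $f_\theta$ on $\X$, where $f_\theta(x)$ is jointly measurable. BIC and IR must hold for each $\theta$. MRA's relaxation asks only that interim allocations be increasing for each $\theta$ and that $\E[q(Y)\sum_iJ_\theta(X_i)]\ge R$. They leave open whether one transfer rule can serve all $\theta$ at once.

\begin{corollary}[Hierarchical prior]\label{cor:hier}
The hierarchical problem has the same value as its relaxation at every target that is strictly feasible in the relaxation. Under Laplace or logistic noise, every allocation feasible in the relaxation is implemented by transfers that do not depend on $\theta$.
\end{corollary}

\noindent\textit{Proof.} Appendix~\ref{app:nogap}.

\section{Conclusion}\label{sec:conclusion}

With additive privacy noise, the need to base payments on noisy signals does not lower the planner's value at any strictly feasible target. The whole cost of privacy is the loss of information already captured by the posterior scores. For the standard channels the optimum is attained, apart from the one-agent Gaussian case, and for regular priors the payments have a closed form.

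Two limits of the analysis should be noted. First, we give sufficient conditions for attainment and examples where it fails, but not a characterization of all noise distributions for which it holds. Second, like MRA, we require truthful reporting. Theorem~\ref{thm:limits}(iii) shows that this requirement makes the value sensitive to how reports are labeled. Optimizing over reporting strategies as well is a different problem.

\appendix

\section{The Optimal Allocation}\label{app:allocation}

For an allocation $q$ and a report profile $r\in\X^n$, put $P^q(r)=\E\,q(r+\veta)$. By Assumption~\ref{ass:noise} and the continuity of translation in $L^1$, $P^q$ is continuously differentiable, with
\begin{equation}\label{eq:deriv}
\partial_iP^q(r)=-\int q(y)\,h'(y_i-r_i)\prod_{j\ne i}h(y_j-r_j)\,dy .
\end{equation}
Hence $Q_i'(x)=-\int\bar q_i(y)h'(y-x)\,dy$ is continuous. We will use the allocation
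\[
q^\circ(y)=\frac1n\sum_j\frac1{1+e^{-y_j}},
\]
for which every $\partial_iP^{q^\circ}$ is bounded below by a positive constant on $\X^n$.

\begin{proof}[Proof of Theorem~\ref{thm:allocation}(i)]
Averaging $q$ over permutations of the agents preserves $\sW$ and $\sV$, and replaces each $Q_i$ by $n^{-1}\sum_jQ_j$. So \eqref{eq:RF} has a symmetric solution $q^*$.

The convex set $\{(\sW(q),\sV(q)):q\in\Qm\}$ does not meet the open quadrant $(\Wred(R),\infty)\times(R,\infty)$. A separating line has a nonnegative normal, which we scale to $(1-\alpha,\alpha)$. Thus
\[
\mathsf L(q):=(1-\alpha)\sW(q)+\alpha\sV(q)\le(1-\alpha)\Wred(R)+\alpha R\qquad\text{for all }q\in\Qm .
\]
Taking $q=q^*$ shows that $\alpha(\sV(q^*)-R)=0$ and that $q^*$ maximizes $\mathsf L$ on $\Qm$.

Let $Dq=\sum_iQ_i'\in C(\X)$. If $Dq\ge0$, the symmetrization of $q$ lies in $\Qm$. Hence $q^*$ also maximizes $\mathsf L$ over all allocations with $Dq\ge0$. The function $Dq^\circ$ is an interior point of the positive cone of $C(\X)$. The Lagrange multiplier theorem for convex programs \citep[Section~8.3, Theorem~1]{luen} therefore gives a finite measure $\gamma\ge0$ with two properties. First, $\int Dq^*\,d\gamma=0$. Second, $q^*$ maximizes $\mathsf L(q)+\int Dq\,d\gamma$ over all allocations.

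The first property says that $\gamma$ is concentrated on $\{Q'=0\}$. By Fubini's theorem and \eqref{eq:score},
\[
\mathsf L(q)+\int Dq\,d\gamma=\sum_i\int\bar q_i(y)S_{\alpha,\gamma}(y)m(y)\,dy=\E\Bigl[q(Y)\sum_iS_{\alpha,\gamma}(Y_i)\Bigr].
\]
The second property and pointwise maximization finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allocation}(ii)]
Each $\psi_\alpha$ is weakly increasing, so monotone likelihood ratios make $S_{\alpha,0}$ weakly increasing. Every $q_{\alpha,\xi}$ is therefore coordinatewise increasing and belongs to $\Qm$. Also $\sW(q)=\E[qG_0]$ and $\sV(q)=\E[qG_1]$.

Since $J(x)<x$ for $x<\xhi$, we have $G_0>G_1$ everywhere. Hence $G_\alpha(y)=(1-\alpha)G_0(y)+\alpha G_1(y)$ is strictly decreasing in $\alpha$. It follows that, pointwise,
\[
q_{\beta,0}\to q_{\alpha,0}\ \text{ as }\beta\downarrow\alpha,\qquad q_{\beta,0}\to q_{\alpha,1}\ \text{ as }\beta\uparrow\alpha .
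\]
Thus $\rho(\alpha)=\sV(q_{\alpha,0})$ is right-continuous and has left limits $\sV(q_{\alpha,1})$. Moreover $\rho(1)=\E(G_1)_+=\Rred$. Let $\alpha$ be the least number in $[0,1]$ with $\rho(\alpha)\ge R$.

If $\alpha=0$, take $\xi=0$. If $0<\alpha<1$, then $\sV(q_{\alpha,1})\le R\le\sV(q_{\alpha,0})$, so some $\xi$ gives $\sV(q_{\alpha,\xi})=R$. In both cases every feasible $q$ satisfies
\begin{equation}\label{eq:suff}
(1-\alpha)\sW(q)+\alpha R\le\E[qG_\alpha]\le\E(G_\alpha)_+=(1-\alpha)\sW(q_{\alpha,\xi})+\alpha R .
\end{equation}
So $q_{\alpha,\xi}$ is optimal, and every optimum agrees with it almost everywhere off $\{G_\alpha=0\}$.

If $\alpha=1$, then $R\ge\sV(q_{1,1})=\Rred$. Every feasible $q$ must then agree with $\ind\{G_1>0\}$ almost everywhere off $\{G_1=0\}$. On that set $G_0>0$, so $\xi=1$ is optimal.
\end{proof}

\section{Construction of the Transfers}

\subsection{Rebates}\label{app:range}

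\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
Put $\K_2u(x)=\E[\eta^2u(x+\eta)]$ and $\ell=-\ii\phi'/\phi$. On $L^2(\R)$, the operators $\K,\K_1,\K_2$ are Fourier multipliers. They multiply $e^{\ii\omega y}$ by, respectively,
\[
\phi,\qquad -\ii\phi'=\phi\ell,\qquad -\phi''=\phi\ell^2-\ii\phi\ell' .
\]
Let $L_0$ and $L_1$ be the multipliers with symbols $\ell$ and $-\ii\ell'$. They are bounded on $L^2$, and comparing symbols gives
\[
\K L_0=\K_1,\qquad \K_1L_0+\K L_1=\K_2 .
\]
Write $u(y)=(y+\ii)w(y)$, so that $\|w\|_2\le\sqrt\pi$. Define
\[
g(y)=(y+\ii)L_0w(y)+L_1w(y).
\]
We have $\int(1+y^2)h(y-x)^2\,dy\le\|h\|_\infty\E[1+(x+\eta)^2]$. By the Cauchy--Schwarz inequality, $\K|g|$ is finite everywhere and is bounded on $\X$ by a constant that does not depend on $u$. For almost every $x$,
\[
\K g=(x+\ii)\K L_0w+\K_1L_0w+\K L_1w=(x+\ii)\K_1w+\K_2w=\K_1u .
\]
The left side is continuous, because $x\mapsto(1+|y|)h(y-x)$ is continuous into $L^2(dy)$. The right side is continuous, because $zh(z)$ is integrable. So equality holds everywhere, and the real part of $g$ is a rebate.

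For Laplace noise, $\phi'/\phi=-2b^2\omega/(1+b^2\omega^2)$. For logistic noise, $\phi'/\phi=1/\omega-\pi\beta\coth(\pi\beta\omega)$. Both are bounded with bounded derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(ii)]
For Gaussian $h$ and $x\in\X$ we have $h(y-x)\le C[h(y-\xlo)+h(y-\xhi)]$. So if $\K|g|$ is finite on $\X$, it is bounded there. Since $zh(z)=-\sigma^2h'(z)$, we also have $\K_1u=\sigma^2(\K u)'$. If $u$ is locally absolutely continuous with $\K|u'|<\infty$ on $\X$, integration by parts gives $\K_1u=\sigma^2\K u'$.

Conversely, let $g$ be a rebate and put $\Gamma(y)=\int_0^yg$. For $x\in\X$, Tonelli's theorem and the boundedness of the Gaussian Mills ratio on half-lines $[a,\infty)$ give
\[
\K|\Gamma|(x)\le\int_0^\infty|g(z)|\,\Prob(x+\eta>z)\,dz+\int_{-\infty}^0|g(z)|\,\Prob(x+\eta<z)\,dz\le C\,\K|g|(x).
\]
By Fubini's theorem, for $x,x'\in\X$,
\[
\K\Gamma(x')-\K\Gamma(x)=\int_x^{x'}\K g=\sigma^2\bigl[\K u(x')-\K u(x)\bigr].
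\]
Thus $\K(\Gamma-\sigma^2u-c)=0$ on $\X$ for some constant $c$. The Gaussian location family over an interval is complete \citep[Theorem~4.3.1]{lr}. Hence $\sigma^2u=\Gamma-c$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(iii)]
We first derive the identity of \citet{hpas} and \citet{ah} in the form we need. Write $\widehat w(\omega)=\int e^{\ii\omega y}w(y)\,dy$. The function $H(c)=\E[\eta\ind\{\eta>c\}]$ is continuous and integrable, and $H'(c)=-ch(c)$. Hence $\widehat H=-\phi'/\omega$. Differentiating \eqref{eq:lk} and using \eqref{eq:kappa},
\[
-\frac{\phi'(\omega)}{\omega\phi(\omega)}=\sigma^2+\int z\,\frac{e^{\ii\omega z}-1}{\ii\omega}\,\nu(dz)=\sigma^2+\widehat\kappa(\omega).
\]
So $H=\sigma^2h+\kappa*h$. This holds at every point, since both sides are continuous.

Almost everywhere, $u(y)=u(-\infty)+\int\ind\{y>c\}\,du(c)$. Since $\E\eta=0$,
\[
\K_1u(x)=\int H(c-x)\,du(c)=\sigma^2\int h(c-x)\,du(c)+\int\E\,\kappa(c-x-\eta)\,du(c)=\K g(x)
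\]
for the function $g$ in \eqref{eq:rebate}. Finally $g\ge0$ and $\int g\le\E\eta^2$, so $\K|g|\le\|h\|_\infty\E\eta^2$.
\end{proof}

\subsection{Prior-Free Transfers}\label{app:priorfree}

Say that $q$ has \emph{prior-free transfers} if there are $t_i$ with $\sup_{r\in\X^n}\E|t_i(r+\veta)|<\infty$ and
\begin{equation}\label{eq:priorfree}
\E\,t_i(r+\veta)=r_iP^q(r)-\int_{\xlo}^{r_i}P^q(z,r_{-i})\,dz\qquad\text{for all }i\text{ and }r\in\X^n .
\end{equation}
Averaging \eqref{eq:priorfree} over the other agents' reports gives $T_i=\tau_i^q$, whatever their prior.

Suppose each slice $q(\cdot,y_{-i})$ has a rebate $g_i(\cdot,y_{-i})$, with $g_i$ jointly measurable and $\K|g_i(\cdot,y_{-i})|$ bounded on $\X$ uniformly in $y_{-i}$. Then \eqref{eq:identity} and Fubini's theorem show that
\[
t_i(y)=\M[q(\cdot,y_{-i})](y_i)-g_i(y)
\]
are prior-free transfers. We record two cases.
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
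\item Under Laplace or logistic noise, every allocation has prior-free transfers. Indeed, the bound in the proof of Theorem~\ref{thm:range}(i) is uniform in $u$. The rebates can be chosen jointly measurable, because they come from applying fixed bounded operators to the measurable $L^2$-valued map $y_{-i}\mapsto q(\cdot,y_{-i})/(\cdot+\ii)$.
\item Under \eqref{eq:lk} with $\sigma=0$, every coordinatewise increasing allocation has prior-free transfers, by \eqref{eq:rebate}.
\end{enumerate}

\subsection{Proof of the Main Theorem}\label{app:main}

\begin{lemma}[Smoothing by the other agents]\label{lem:smooth}
Let $n\ge2$, and let $S:\R\to\R$ be real analytic and nonconstant. Then $\sum_iS(Y_i)$ has a density. For $q=\ind\{\sum_iS(y_i)>0\}$, the function $\bar q_i$ is locally absolutely continuous. Its variation on $[-T,T]$ is at most one plus the number of zeros of $S'$ in that interval.
\end{lemma}

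\begin{proof}
The zeros of $S'$ are isolated, so $S(Y_j)$ has a density. Hence so do the sums of these variables, and the distribution function $B$ of $\sum_{j\ne i}S(Y_j)$ is absolutely continuous. We have $\bar q_i(y)=1-B(-S(y))$. Between consecutive zeros of $S'$, the function $S$ is smooth and monotone. On each such compact interval, $\bar q_i$ is therefore absolutely continuous and monotone, with variation at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that, for each $R\le\Rred$, the solution given by Theorem~\ref{thm:allocation} is implementable. Taking $R=\Rred$ then gives $R^*=\Rred$. Note that $\psi_\alpha$ is never constant, since $\psi_\alpha(\xlo)\le\xlo<\xhi=\psi_\alpha(\xhi)$.

\emph{Case (a)} follows from Theorem~\ref{thm:range}(i).

\emph{Case (c).} A log-concave density has finite variance, so \eqref{eq:lk} holds. The rule \eqref{eq:rule} is coordinatewise increasing.

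If $\sigma=0$, it has prior-free transfers. For each $r_{-i}$, the function $P^q(\cdot,r_{-i})$ is increasing and \eqref{eq:priorfree} is its envelope payment. So truth-telling is dominant.

If $\sigma>0$, then $h$ is a Gaussian density convolved with a probability measure. Hence $S=S_{\alpha,0}=(h*(\psi_\alpha f))/(h*f)$ is real analytic. If $S$ were a constant $c$, then $h*((\psi_\alpha-c)f)=0$. Since $\phi$ has no zeros, this would force $\psi_\alpha\equiv c$. So Lemma~\ref{lem:smooth} applies. Ties have probability zero, and $\bar q_i$ is increasing and locally absolutely continuous. Theorem~\ref{thm:range}(iii) provides the rebate.

\emph{Case (b).} Take $q^*,Q,\alpha,\gamma$ from Theorem~\ref{thm:allocation}(i), and write $S=S_{\alpha,\gamma}$. If $Q$ is constant on $\X$, constant transfers implement $q^*$. Otherwise, since $Q$ is real analytic on $\R$, the derivative $Q'$ has finitely many zeros in $\X$. So $\gamma$ has finite support.

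We claim that $S$ is not constant. If $S\equiv c$, then $h*\bigl((\psi_\alpha-c)f-\gamma'\bigr)=0$, where $\gamma'$ is the distributional derivative. Taking Fourier transforms gives $(\psi_\alpha-c)f=\gamma'$. The left side is a function and the right side has finite support, so both vanish. This gives $\psi_\alpha\equiv c$, a contradiction.

Next, $h(y-x)=h(y)e^{(xy-x^2/2)/\sigma^2}$. Cancelling $h(y)$ in \eqref{eq:score} gives $S=N_1/N_0$, where
\begin{align*}
N_0(y)&=\int_\X e^{(xy-x^2/2)/\sigma^2}f(x)\,dx,\\
N_1(y)&=\int_\X e^{(xy-x^2/2)/\sigma^2}\Bigl[\psi_\alpha(x)f(x)\,dx+\frac{y-x}{\sigma^2}\,\gamma(dx)\Bigr].
\end{align*}
Both are entire functions of exponential type, and $N_0>0$ on $\R$. Thus $N_1'N_0-N_1N_0'$ is a nonzero entire function of exponential type. By Jensen's formula it has $O(T)$ zeros in $[-T,T]$ as $T\to\infty$.

By Lemma~\ref{lem:smooth}, $q^*=\ind\{\sum_iS(y_i)>0\}$ almost everywhere, and $\int_{-T}^T|\bar q_i'|=O(T)$. Hence $\K|\bar q_i'|<\infty$, and Theorem~\ref{thm:range}(ii) provides the rebate.
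\end{proof}

\section{Density of Implementable Allocations}\label{app:nogap}

\begin{lemma}[Trigonometric allocations]\label{lem:trig}
Every allocation that is a trigonometric polynomial has prior-free transfers. For every allocation $q$, there are such allocations $p_k$ with $P^{p_k}\to P^q$ in $C^1(\X^n)$.
\end{lemma}

\begin{proof}
Let $e_\omega(y)=e^{\ii\omega y}$. Then $\K e_\omega=\phi(\omega)e_\omega$ and $\K_1e_\omega=-\ii\phi'(\omega)e_\omega$. If $\phi(\omega)\ne0$, then $-\ii(\phi'(\omega)/\phi(\omega))e_\omega$ is a rebate for $e_\omega$. If $\phi(\omega)=0$, then $y\,e_\omega(y)$ is a rebate, because
\[
\K[y\,e_\omega](x)=x\,\K e_\omega(x)+\K_1e_\omega(x)=\K_1e_\omega(x).
\]
The slices of a trigonometric polynomial use a fixed finite set of frequencies and have bounded continuous coefficients. Taking linear combinations and real parts, we obtain rebates that meet the conditions of Appendix~\ref{app:priorfree}.

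For the second claim, restrict $q$ to $[-k,k)^n$ and extend it periodically. Let $p_k$ be a Fej\'er mean of this extension that is within $1/k$ of $q$ in $L^1([-k,k]^n)$. The Fej\'er kernel is a probability density, so $0\le p_k\le1$. Thus $p_k\to q$ weak-$*$ in $L^\infty$, and the convergence is uniform on compact subsets of $L^1$. The kernels that define $P^q(r)$ and $\partial_iP^q(r)$ in \eqref{eq:deriv} depend continuously on $r\in\X^n$ as elements of $L^1$. They therefore form a compact set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
Let $q\in\Qm$ and $\varepsilon\in(0,1)$. The interim allocations of $q_\varepsilon=(1-\varepsilon)q+\varepsilon q^\circ$ have derivatives bounded below by a positive constant. Apply Lemma~\ref{lem:trig} to $q_\varepsilon$. For large $k$, the allocation $p_k$ lies in $\Qm$ and is therefore implementable.

Now $\sW(q)=\E[P^q(X)\sum_iX_i]$ and $\sV(q)=\E[P^q(X)\sum_iJ(X_i)]$ are continuous under uniform convergence of $P^q$. Letting $k\to\infty$ and then $\varepsilon\to0$ shows that $(\sW(q),\sV(q))$ is a limit of welfare--revenue pairs of implementable allocations. In particular $R^*=\Rred$.

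Let $R<\Rred$, and let $q$ be feasible in \eqref{eq:RF}. Mix $q$ with an arbitrarily small amount of an allocation in $\Qm$ whose revenue exceeds $R$. The mixture has $\sV>R$, and so do its implementable approximations. Hence $W(R)\ge\sW(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
Applying the interim reduction conditionally on $\theta$ shows that the relaxation is an upper bound. Averaging \eqref{eq:priorfree} against $\prod_{j\ne i}f_\theta(r_j)$ shows that prior-free transfers yield the zero-rent envelope payment for every $\theta$ at once. Together with case (1) of Appendix~\ref{app:priorfree}, this proves the second claim.

For the first claim, repeat the preceding proof. The derivative of each conditional interim allocation is an average of $\partial_iP^q$. So both the lower bound coming from $q^\circ$ and the convergence in Lemma~\ref{lem:trig} are uniform in $\theta$. Revenue remains continuous, since $\E|J_\theta(X_i)|\le\max_{x\in\X}|x|+\xhi-\xlo$.
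\end{proof}

\section{The Counterexamples}\label{app:limits}

\subsection{One Agent with Gaussian Noise}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(i)]
The posterior mean $\widehat x(y)=\E[X_1\mid Y_1=y]$ increases strictly from $-1$ to $1$, and $G_\alpha=(1+\alpha)\widehat x-\alpha$. For each $R\le\Rred$, Theorem~\ref{thm:allocation}(ii) shows that the unique solution of \eqref{eq:RF} is $\ind\{y>c\}$ for a finite $c$. By Theorem~\ref{thm:range}(ii) it is not implementable.

If $R<\Rred$, a solution of \eqref{eq:P} would solve \eqref{eq:RF}, by Theorem~\ref{thm:nogap}. If $R=\Rred$, this cutoff rule is the only allocation with $\sV\ge R$. If $R>\Rred$, nothing is feasible.
\end{proof}

\subsection{A Log-Concave Noise without an Optimal Mechanism}

We construct a noise for which $\phi'/\phi$ grows exponentially. An increasing function can then have a rebate only if it is analytic.

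We use $\widehat w(\omega)=\int e^{\ii\omega y}w(y)\,dy$ and the following standard consequence of Cauchy's theorem.
\begin{quote}
$(*)$ Suppose $\widehat w$ is analytic near the strip $|\operatorname{Im}\omega|\le\delta$ and is $O(e^{-\beta|\operatorname{Re}\omega|})$ on it. Then $w$ extends analytically to $|\operatorname{Im}y|<\beta$, and is $O(e^{-\delta|\operatorname{Re}y|})$ on every narrower strip.
\end{quote}

\begin{lemma}[The noise]\label{lem:noise}
For some $c>0$ and $b\ge4$,
\begin{equation}\label{eq:exotic}
\phi(\omega)=\frac{e^{-c(\cosh\omega-1)}}{(1+b^2\omega^2)\cosh\omega}
\end{equation}
is the characteristic function of a symmetric log-concave density $h>0$ with $|h'/h|\le1/b$. The density extends to an entire function that is $O(e^{-|\operatorname{Re}y|/b})$ on every horizontal strip.
\end{lemma}

\begin{proof}
Let $p$ be the real even function with $\widehat p(\omega)=e^{-c(\cosh\omega-1)}/\cosh\omega$. Then $\int p=1$, and
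\[
2\pi e^{-c}p(y)=\frac{\pi}{\cosh(\pi y/2)}-\int e^{-\ii\omega y}E(\omega)\,d\omega,\qquad
E(\omega)=\frac{1-e^{-c\cosh\omega}}{\cosh\omega}.
\]
The function $E$ is entire. On the strip $|\operatorname{Im}\omega|\le\pi/2$ we have $\operatorname{Re}\cosh\omega\ge0$ and $|\cosh\omega|\ge|\sinh\operatorname{Re}\omega|$. Hence $|E(\omega)|\le\min\{c,\,2/|\sinh\operatorname{Re}\omega|\}$ there. Shifting the contour to the edge of the strip bounds the absolute value of the last integral by
\[
e^{-\pi|y|/2}\int\min\{c,\,2/|\sinh s|\}\,ds .
\]
By dominated convergence we may fix $c>0$ so small that this integral in $s$ is at most one. Then
\[
(\pi-1)e^{-\pi|y|/2}\le2\pi e^{-c}p(y)\le(2\pi+1)e^{-\pi|y|/2}.
\]
So $p$ is a probability density, and $\int_{|y|}^\infty p\le C_1p(y)$ for some constant $C_1$.

Let $b=\max\{4,2C_1\}$, and let $h$ be the convolution of $p$ with the Laplace density of scale $b$. Its characteristic function is \eqref{eq:exotic}. Put
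\[
A(y)=\int_{-\infty}^ye^{(z-y)/b}p(z)\,dz,\qquad B(y)=\int_y^\infty e^{(y-z)/b}p(z)\,dz .
\]
Then $h=(A+B)/(2b)$, $A'=p-A/b$, and $B'=-p+B/b$. Consequently
\[
\frac{h'}h=\frac1b\cdot\frac{B-A}{B+A},\qquad
\Bigl(\log\frac BA\Bigr)'=\frac2b-\frac pA-\frac pB\le\frac2b-\frac1{C_1}\le0,
\]
where we used $\min\{A,B\}\le C_1p$. Thus $h'/h$ is decreasing and bounded by $1/b$ in absolute value.

Finally, $(*)$ with $\delta=1$ and arbitrary $\beta$ shows that $p$ is entire and $O(e^{-|\operatorname{Re}y|})$ on horizontal strips. Convolving with the Laplace density gives the last claim.
\end{proof}

\begin{lemma}[Rebates force analyticity]\label{lem:analytic}
Take the noise of Lemma~\ref{lem:noise} and any interval $\X$. If a weakly increasing $u:\R\to[0,1]$ has a rebate, then $u$ is real analytic.
\end{lemma}

\begin{proof}
Let $g$ be a rebate. Since $h(y)\ge h(0)e^{-|y|/b}$,
\begin{equation}\label{eq:gint}
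\int|g(y)|e^{-|y|/b}\,dy<\infty .
\end{equation}
By Lemma~\ref{lem:noise}, $\K g$ and $\K_1u$ are entire. They agree on $\X$, and hence on $\R$.

\emph{Step 1: the inverse kernel.} Consider
\[
\Lambda(\omega)=-\frac{\phi'(\omega)}{\phi(\omega)}=c\sinh\omega+\tanh\omega+\frac1{\omega-\ii/b}+\frac1{\omega+\ii/b}.
\]
For $|\operatorname{Im}\omega|\le1/2$, the real part of each term has the sign of $\operatorname{Re}\omega$. So any zero of $\Lambda$ in this strip is purely imaginary. On the imaginary axis,
\[
\Lambda(\ii s)/\ii=c\sin s+\tan s+\frac{2s}{b^{-2}-s^2}.
\]
This has a simple zero at $s=0$, no other zero in $|s|<1/b$, and poles at $\pm1/b$. Hence there is $\delta\in(1/b,1/2)$ such that $\widehat a(\omega)=\omega/\Lambda(\omega)$ is analytic near the strip $|\operatorname{Im}\omega|\le\delta$. It is even, and it is $O(e^{-|\operatorname{Re}\omega|/2})$ on the strip. By $(*)$ and \eqref{eq:gint}, $a$ is even, and $a*g$ is real analytic and $O(e^{|y|/b})$. We will show that $du=(a*g)\,dy$.

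\emph{Step 2: test functions.} Let $\widehat w_0(\omega)=\exp(-\cosh2\omega)$. For $\zeta,y_0\in\R$, put $w(y)=e^{\ii\zeta y}w_0(y-y_0)$, and define $v$ by $\widehat v=\widehat w\,\widehat a/\phi$. On the strip $|\operatorname{Im}\omega|\le\delta$ we have
\[
|\widehat w_0(\omega)|\le\exp\bigl(-\cos(1)\cosh(2\operatorname{Re}\omega)\bigr),\qquad
|1/\phi(\omega)|\le\exp\bigl(Ce^{|\operatorname{Re}\omega|}\bigr),
\]
and $1/\phi$ is entire. By $(*)$, the functions $v$, $w$, and $w'$ are $O(e^{-\delta|y|})$. The function $h_1(z)=zh(z)$ has transform $-\ii\phi'=\ii\Lambda\phi$. Comparing transforms gives
\[
v*h=w*a,\qquad v*h_1=-w' .
\]

\emph{Step 3: conclusion.} Multiply the identity $\K g=\K_1u$ by $v$ and integrate over $\R$. Fubini's theorem applies because of \eqref{eq:gint}, the bound $h(y-x)\le Ce^{-|y|/b}e^{|x|/b}$, and $\delta>1/b$. We obtain
\[
\int w\,(a*g)\,dy=\int g\,(v*h)\,dy=\int u\,(v*h_1)\,dy=-\int u\,w'\,dy=\int w\,du .
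\]
Let $\mu=du-(a*g)\,dy$. Since $\zeta$ is arbitrary, the finite measure $w_0(\cdot-y_0)\mu$ has zero Fourier transform, and so it vanishes. Since $w_0$ is continuous with $w_0(0)>0$, and $y_0$ is arbitrary, $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(ii)]
Use the noise of Lemma~\ref{lem:noise}. Let $Z_1,\dots,Z_n$ be independent and uniform on $[0,1]$, and put
\[
k(y)=\E[Z_1\mid Z_1+\eta_1=y],\qquad \Sigma=\sum_ik(Z_i+\eta_i).
\]
The function $k$ is analytic and weakly increasing. It is nonconstant because $\phi$ has no real zeros. So it is strictly increasing, with limits $k_-<k_+$ at $\mp\infty$, and $\Sigma$ has no atoms. The posterior density of $Z_1$ is at most $e^{1/b}$, so $k_+<1$. We can therefore choose $z$ with
\[
\max\{(n-1)k_++k_-,\ n(2k_+-1)\}<z<nk_+ .
\]
Let $z_1=\E[\Sigma\mid\Sigma>z]$, so that $z<z_1<nk_+$. Put $s=1-2z_1/n$, and take $X_i=s+Z_i$, which is uniform on $[s,s+1]$.

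For this prior, $\psi_\alpha(X_i)=s-\alpha+(1+\alpha)Z_i$ and $\Sigma=\sum_ik(Y_i-s)$. Hence
\[
G_\alpha=n(s-\alpha)+(1+\alpha)\Sigma,\qquad G_1=2(\Sigma-z_1).
\]
In particular $\Rred=2\E(\Sigma-z_1)_+>0$. The event $\{G_\alpha>0\}$ is $\{\Sigma>n(\alpha-s)/(1+\alpha)\}$. At $\alpha=0$ this threshold equals $2z_1-n<n(2k_+-1)<z$. At $\alpha=1$ it equals $z_1>z$. So for some $\alpha\in(0,1)$,
\[
q^*:=\ind\{\Sigma>z\}=\ind\{G_\alpha>0\}.
\]
By the definition of $z_1$ we have $\sV(q^*)=0$. By \eqref{eq:suff}, $q^*$ is the unique solution of \eqref{eq:RF} at $R=0$.

The function $\bar q_i^*$ is weakly increasing and not identically zero. It vanishes whenever $k(y-s)\le z-(n-1)k_+$. This holds on a half-line, because $z-(n-1)k_+>k_-$. So $\bar q_i^*$ is not real analytic, and by Lemma~\ref{lem:analytic} $q^*$ is not implementable. By Theorem~\ref{thm:nogap}, any solution of \eqref{eq:P} would solve \eqref{eq:RF}. Hence none exists.
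\end{proof}

\subsection{A Nonadditive Channel}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(iii)]
For any mechanism, $Q_i=A\circ\chi$ and $T_i=B\circ\chi$, where $A(s)=\E\,\bar q_i(s+\eta)$ and $B(s)=\E\,\bar t_i(s+\eta)$. These Gaussian averages are finite on $\X$, so they are real analytic in its interior \citep[Theorem~2.7.1]{lr}.

BIC gives $T_i'(x)=xQ_i'(x)$, that is,
\[
B'(s)=\chi^{-1}(s)A'(s).
\]
On a subinterval this reads $B'(s)=sA'(s)$. By analyticity, that identity holds throughout the interior of $\X$. Hence $(\chi^{-1}(s)-s)A'(s)=0$ there. The first factor is nonzero on some interval, so $A'$ vanishes on that interval and therefore everywhere. Thus $Q_i$ is constant.

For the uniform prior on $[0,1]$, $\E J(X_i)=0$. Constant interim allocations then give $\sV(q)=0$, so $R^*=0$. On the other hand, strictly monotone likelihood ratios make $\widehat J$ strictly increasing. So $\Rred=\E(\sum_i\widehat J(Y_i))_+$, where the summands are bounded and independent, with mean zero and variance $\sigma_J^2>0$. The central limit theorem and uniform integrability give $\Rred\sim\sigma_J\sqrt{n/2\pi}$.
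\end{proof}

\end{document}
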